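\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem*{thmmain}{Theorem~\ref{thm:main}}
\newtheorem*{thmall}{Theorem~\ref{thm:all}}
\newtheorem*{thmex}{Theorem~\ref{thm:ex}}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bdry}{\partial}

\begin{document}

\title{Tunnel number one, genus one knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all knots of genus one and tunnel number one in closed orientable $3$--manifolds. In each lens space, all but finitely many of them come from an explicit construction on two bridge knots. We also show that infinitely many lens spaces contain exceptions.
\end{abstract}

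\maketitle

\section{Introduction}

A knot $K$ in a closed orientable $3$--manifold $Y$ has {\em genus one} if it bounds a once-punctured torus but does not bound a disk. Such a knot has {\em tunnel number one} if, for some arc $\tau$ with ends on $K$, the exterior of $K\cup\tau$ is a handlebody. We count knots up to homeomorphism of the pair $(Y,K)$. Lens spaces include $S^3$ and $S^1\times S^2$. The {\em order} of a lens space is the order of its first homology, taken to be $0$ for $S^1\times S^2$.

Goda and Teragaito \cite{GT} conjectured that a tunnel number one, genus one knot in $S^3$ is a two bridge knot or one of the satellites of Morimoto and Sakuma \cite{MS}. Matsuda \cite{Mat} proved this for $(1,1)$--knots and Scharlemann \cite{Sch} proved it in general. In lens spaces, Baker, Johnson and Klodginski \cite{BJK} settled the fibered case: there is one family of plumbings in the spaces $L(r,1)$ and, up to mirroring, a single further knot in $L(7,2)$. Baker \cite{Bak} classified the knots in lens spaces that are not null homologous and have a once-punctured torus in their exterior. Here we remove the fibering hypothesis from \cite{BJK}, and then the hypothesis on the ambient manifold.

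Take a sphere with four marked points, and fill its two sides with the rational tangles of slopes $q/N$ and $0$, where $N\geq2$ is even and prime to $q$. This gives a two bridge knot $J(q/N)$ of determinant $|q|$. Let $K$ be the curve of slope $\infty$ on the sphere. For $q=\pm1$ the knot $J(q/N)$ is trivial and $J(q/N)\cup K$ is a twisted Whitehead link. Now replace a neighborhood of $J(q/N)$ by a Seifert fibered space $Z$ over the disk with at most two exceptional fibers, so that meridians of $J(q/N)$ become fibers. We say that the image of $K$ is of {\em two bridge type}. When $Z$ is a solid torus, the replacement is just a nontrivial Dehn surgery.

\begin{thm}\label{thm:main}
With finitely many exceptions in each lens space, the tunnel number one, genus one knots in lens spaces are exactly the knots of two bridge type for which either
\begin{enumerate}
\item $q=\pm1$ and $Z$ is arbitrary, or
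\item $J(q/N)$ is a nontrivial $(2,n)$--torus knot and $Z$ is a solid torus attached with slope $2n+1/j$, for an integer $j\neq0$.
\end{enumerate}
No exception is fibered, and none lies in $S^3$ or $S^1\times S^2$.
\end{thm}

This contains the theorems of \cite{Sch} and \cite{BJK}, and the proof uses neither. The knot in $L(7,2)$ belongs to the infinite family (2).

A more general construction accounts for the exceptions. Let $C$ be the core of a Heegaard solid torus of a lens space $L$. Let $e$ be an arc with ends on $C$ that is boundary parallel in the complementary solid torus. A ball $B$ around $e$ meets $C$ in a trivial tangle; let $K\subset\bdry B$ bound the disk separating its strings. Replace this tangle by a different rational tangle that joins the same pairs of points, turning $C$ into a knot $C'$, and perform a nontrivial Dehn surgery on $C'$. We call the image of $K$ a {\em replacement knot}. Section~\ref{sec:3} defines one further explicit family, the {\em meridional knots}. The longitudinal surgery on a meridional knot always contains a non-separating sphere.

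\begin{thm}\label{thm:all}
A nontrivial knot in a closed orientable $3$--manifold has genus one and tunnel number one if and only if it is a replacement knot or a meridional knot.
\end{thm}

\begin{thm}\label{thm:ex}
Let $m\geq3$ be odd, $N\geq4$ even, and $k\geq2$. Some lens space of order $m+2k(mN+1)$ contains a tunnel number one, genus one knot that is not of two bridge type.
\end{thm}

So the direct analogue of the Goda--Teragaito conjecture is false in lens spaces. For a replacement knot, let $m$ be the order of $L$, let $N$ be the distance between the two tangles, and let $k$ be the distance of the surgery from the meridian. We show that every exception in a lens space of order $p$ appears in an explicit finite list of Heegaard diagrams with
\[ kmN\leq 6p. \]
The examples of Theorem~\ref{thm:ex} show that this is sharp up to the constant. We do not determine which diagrams in the list yield lens spaces, nor when two choices of parameters give the same knot.

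In Section~\ref{sec:2} we put the Heegaard diagram of the knot in a normal form, which Section~\ref{sec:3} interprets through tangle replacement. Section~\ref{sec:4} specializes to lens spaces and Section~\ref{sec:5} bounds the exceptions. Theorem~\ref{thm:main} is proved in Section~\ref{sec:6} and the other two theorems in Section~\ref{sec:7}.

The main outside tools are the formula of Friedl, Schreve and Tillmann for the Thurston norm \cite{FST} and the description of L-space fillings by Rasmussen and Rasmussen \cite{RR}. The tangle replacement is a version of the cabling construction of Cho and McCullough \cite{CM}. Detecting non-primitive curves by a single subarc follows Cho and Koda \cite{CK}. Theorem~\ref{thm:all} is a relative form of Kobayashi's description of closed genus two manifolds with a non-separating torus \cite{Kob}.

\section{The Heegaard diagram of a tunnel number one, genus one knot}\label{sec:2}

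Let $H$ be a genus two handlebody with boundary $\Sigma$. Curves on $\Sigma$ are simple and essential, and are kept in minimal position with one another. A {\em meridian} is a non-separating curve that bounds a disk in $H$. We write $H[\xi]$ for the result of adding a $2$--handle along $\xi$. By the handle addition lemma \cite{Jaco,CG}, if $\xi$ meets every essential disk then $H[\xi]$ is irreducible with incompressible boundary. If a non-separating curve $\xi$ misses an essential disk, then $H[\xi]$ is the connected sum of a solid torus and a lens space.

Cutting $H$ along the disk bounded by a meridian $c$ leaves a solid torus $V$ with two scars on its boundary. An arc of $\xi-c$ is {\em returning} if both ends lie on one scar. It closes up across that scar to a curve on $\bdry V$, and its {\em winding number} is the absolute winding number of this curve in $V$.

\begin{lemma}\label{lem:return}
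Suppose the curve $\xi$ has a returning arc. Then there are parallel essential curves $\gamma_1,\gamma_2\subset\bdry V$ separating the scars such that each returning arc misses them and closes up to a curve parallel to them, while each other arc crosses $\gamma_1\cup\gamma_2$ once. If the common winding number $k$ of the returning arcs is nonzero, then $\xi$ is neither trivial nor a power of a primitive element in $\pi_1(H)$.
\end{lemma}

\begin{proof}
The scars carry equally many endpoints, so both carry returning arcs. If a returning arc closed up to an inessential curve, it would enclose the other scar, which could then have no returning arc. So all close up to essential curves. Arcs at different scars give disjoint curves, so all these curves are parallel. Take $\gamma_1,\gamma_2$ to be the cores of the two annuli between the two families.

Let $a\in\pi_1(H)$ be dual to $c$ and let $b$ be the core of $V$. If $k\neq0$, then $\xi$ reads a word in which $a$ and $a^{-1}$ both occur and are always separated by $b^{\pm k}$. So the cyclically reduced form of $\xi$ contains both $a$ and $a^{-1}$. In a cyclically reduced primitive word, each generator occurs with only one sign \cite{CMZ}.
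\end{proof}

We recall some facts about the four-holed sphere. Its curves are indexed by slopes, which fall into three {\em classes} according to how they pair the boundary circles. Each Farey triangle has one vertex in each class. An essential arc misses exactly one curve, whose slope we assign to the arc. An arc joining distinct circles meets a curve in as many points as the distance between their slopes. If two such arcs are disjoint, then their slopes have distance at most $1$, or else have distance $2$ and the arcs join the same two circles. We call an arc with both ends on one circle a {\em loop}.

\begin{lemma}\label{lem:reduced}
Let $\xi$ be a curve on $\Sigma$ and let $\phi\in H^1(H;\Z)$ be primitive. There are disjoint meridians $c,c'$, with $c$ dual to $\phi$, against which $\xi$ reads a cyclically reduced word.
\end{lemma}

\begin{proof}
Call a pair of disjoint, non-parallel meridians {\em reduced} if $\xi$ has no loop in the four-holed sphere they cut out. This says that the word of $\xi$ is cyclically reduced.

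A pair $c,c'$ meeting $\xi$ minimally is reduced. Indeed, a loop at a copy of $c$ cuts off one other boundary circle. This is not the second copy of $c$, as the two copies carry equally many endpoints. So it is a copy of $c'$, and the curve with the slope of the loop is a meridian that meets $\xi$ less than $c$ does.

Let $c,c'$ be any reduced pair. We claim that each of the two classes pairing a copy of $c$ with a copy of $c'$ contains a curve $c''$ meeting every arc of $\xi$ at most once. This is clear if the slopes of the arcs lie in a Farey triangle. Otherwise two arcs have distance $2$. They join the same two circles and separate the other two from each other. The first two circles then carry more endpoints than the other two, so they are the two copies of one meridian. Every arc has one of these two slopes or is a common neighbor of them. The two common neighbors are adjacent and lie in the required classes, which proves the claim.

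The curve $c''$ is a meridian homologous to $c\pm c'$, with the sign determined by its class. No arc of $\xi$ has both ends on the same boundary circle of either pair of pants cut out by $c,c',c''$. Each pair of pants contains one copy of each meridian, so $c,c''$ and $c',c''$ are reduced pairs. By the Euclidean algorithm, such moves reach every primitive class up to sign.
\end{proof}

The next result is \cite[Theorem 1.2]{FST}, unwound using Section 2.6 of that paper. The last assertion goes back to Brown \cite{Brown}.

\begin{prop}\label{prop:FST}
Let $M$ be a compact, orientable, irreducible $3$--manifold with $\pi_1(M)=\langle a,b\mid r\rangle$, where $r$ is cyclically reduced and involves both generators. Suppose $\phi\in H^1(M;\Z)$ satisfies $\phi(a)=1$ and $\phi(b)=0$. Define the height of a letter $b^{\pm1}$ in $r$ to be the value of $\phi$ on the preceding subword. Then the largest and smallest heights differ by one more than the Thurston norm of $\phi$. If $\phi$ is fibered, then only one letter has the largest height.
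\end{prop}

Given $c,\gamma_1,\gamma_2$ as in Lemma~\ref{lem:return}, let $S$ be $\Sigma$ cut along $\gamma_1\cup\gamma_2$. Label its boundary circles so that $c$ separates $\gamma_1^-,\gamma_2^-$ from $\gamma_1^+,\gamma_2^+$. A curve in $S$ is {\em level} if it is in the class of $c$. It is {\em mixed} if it separates $\gamma_1^-,\gamma_2^+$ from $\gamma_1^+,\gamma_2^-$. We orient curves so that level curves are homologous to $\gamma_1+\gamma_2$ and mixed curves to $\gamma_1-\gamma_2$.

\begin{lemma}\label{lem:diagram}
Let $K\subset Y$ be a genus one knot with tunnel $\tau$. Let $H'=N(K\cup\tau)$, let $H$ be the complementary handlebody, and let $r\subset\Sigma$ be the meridian of $\tau$. Then there are a meridian $c$ of $H$ and curves $\gamma_1,\gamma_2$ as in Lemma~\ref{lem:return}, with winding number $k\neq0$, such that $r$ meets $\gamma_1\cup\gamma_2$ and one of the following holds.
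\begin{enumerate}
\item[(I)] The curve $r$ misses a level curve $\kappa\neq c$, and $\kappa$ is a longitude of $K$.
\item[(II)] The curve $r$ misses $\gamma_2$ and a mixed curve $\kappa$, it is homologous to $\pm\gamma_1$, and $\gamma_2$ is a longitude of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The exterior of $K$ is $M=H[r]$. Since $K$ is null homologous and bounds no disk, $\bdry M$ is incompressible. So $r$ meets every essential disk of $H$, and $M$ is irreducible. Let $\phi$ be dual to a genus one Seifert surface, and apply Lemma~\ref{lem:reduced} to $r$ and $\phi$. As $r$ meets $c$ and $\phi(r)=0$, there are returning arcs. They have winding number $k\neq0$ because the word is reduced. Take $\gamma_1,\gamma_2$ from Lemma~\ref{lem:return}.

The torus $\bdry M$ is $\Sigma$ surgered along $r$, so $H_1(\bdry M)=r^\perp/\langle r\rangle$, where $r^\perp\subset H_1(\Sigma)$ is the orthogonal complement for the intersection form. In this group $c$ represents the class of the longitude, which is primitive. If $r$ missed $\gamma_1\cup\gamma_2$, it would be level or mixed, and this class would be $0$ or $2\gamma_2$. So $r$ meets $\gamma_1\cup\gamma_2$.

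\begin{claim}\label{claim:sides}
Each arc of $r\cap S$ has both ends on the same side of $c$.
\end{claim}

\begin{proof}
The infinite cyclic cover of $\Sigma$ given by $\phi$ is a chain of copies of $S$, with the $+$ circles of each glued to the $-$ circles of the next. The Thurston norm of $\phi$ is at most $1$. By Proposition~\ref{prop:FST}, a lift of $r$ therefore meets at most two lifts of $c$. Every arc of $r\cap S$ meets $c$, by Lemma~\ref{lem:return}, so the lift of $r$ visits at most two copies of $S$. An arc with ends on both sides of $c$ would make it visit three.
\end{proof}

There are arcs with ends on the $-$ circles and arcs with ends on the $+$ circles. An arc of the first kind, together with its end circles, is disjoint from one of the second kind together with its end circles. So the curves having their slopes are disjoint, and hence isotopic. Thus all arcs of $r\cap S$ have one slope, and $r$ misses a curve $\kappa\subset S$. We have $\kappa\neq c$ since $r$ meets $c$. If $\kappa$ is level, it is homologous to $c$ and so is a longitude of $K$. This is (I).

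Suppose $\kappa$ is not level. Then each component of $S-\kappa$ has one $+$ circle and one $-$ circle, and by Claim~\ref{claim:sides} all arcs of $r\cap S$ are loops. Relabel so that $r$ meets $\gamma_1$. A loop at $\gamma_1^-$ separates $\kappa$ from the third boundary circle of its pair of pants, so $r$ misses that circle. The circle must be $\gamma_2^+$. Hence $\kappa$ is mixed and $r$ misses $\gamma_2$.

Now $r$ is a non-separating curve in the four-holed sphere $\Sigma-(\gamma_2\cup\kappa)$, and is not boundary parallel there. Up to sign it is homologous to $\kappa\pm\gamma_2$, that is, to $\gamma_1$ or to $\gamma_1-2\gamma_2$. In $H_1(\bdry M)$ we get $c=\gamma_2$ or $c=3\gamma_2$ respectively. The second is not primitive, so (II) holds.
\end{proof}

\section{Genus one knots via rational tangle replacement}\label{sec:3}

We now regard the conclusion of Lemma~\ref{lem:diagram} as a recipe. Choose $\gamma_1,\gamma_2$ and a level curve $c$ on $\Sigma$. Choose a handlebody $H$ with meridian $c$ in which the $\gamma_i$ have winding number $k\neq0$. Choose a non-separating curve $r$ that meets $\gamma_1\cup\gamma_2$ and is disjoint from a curve $\kappa$ as in (I), or satisfies the conditions on $\gamma_2$, $\kappa$ and homology in (II). Put $K=\kappa$ in the first case and $K=\gamma_2$ in the second. Finally, choose a handlebody $H'$ in which $r$ is a meridian and $K$ is primitive. We call these data a {\em diagram of type I} or {\em of type II} for the knot $K\subset Y=H\cup H'$. A {\em meridional knot} is a knot with a diagram of type II.

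Let $H_0$ be the handlebody in which $\gamma_1$ and $\gamma_2$ bound disks, and put $L=H_0\cup H'$. Every curve in $S$ bounds a disk in $H_0$. The curve $K$ bounds a disk in $H_0$ and is primitive in $H'$, so $L$ is a lens space. Let $C'$ be the core of $H_0$ cut along $c$. Then $H$ is obtained from $H_0$ by a surgery on $C'$ at distance $k$ from the meridian. In type II, the knot $K$ is a meridian of $C'$, which explains the name.

\begin{lemma}\label{lem:corresp}
A knot with a diagram of type I is a replacement knot. Conversely, a replacement knot has a diagram of type I unless $L=S^1\times S^2$ and the knot is trivial.
\end{lemma}

\begin{proof}
Cutting $H_0$ along $\gamma_1$ and $\gamma_2$ gives a ball $B$. Let $C$ be the core of $H_0$ cut along $\kappa$. The knots $C$ and $C'$ agree outside $B$ and meet $B$ in the rational tangles of slopes $\kappa$ and $c$. Both slopes are level, so the tangles join the same pairs of points. Since $\kappa$ is primitive in $H'$, the exterior $H'[\kappa]$ of $C$ is a solid torus, and the cocore $e$ of the $2$--handle is boundary parallel in it. So $K=\kappa$ is a replacement knot.

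Conversely, given $L$, $C$ and $e$, put $H_0=N(C\cup e)$. Let $\gamma_1,\gamma_2,\kappa$ be the meridians of its three edges, and let $r$ bound a meridian disk of the exterior of $C$ that misses $e$. This gives a diagram of type I unless $r$ misses $\gamma_1\cup\gamma_2$. In that case $r$ is one of the $\gamma_i$, so $L=S^1\times S^2$. Also $r$ misses $c$, so the exterior $H[r]$ of $K$ has compressible boundary. As $K$ is homologous to $c$, it is null homologous and hence trivial.
\end{proof}

\begin{lemma}\label{lem:converse}
A knot with a diagram of either type has genus one and tunnel number one.
\end{lemma}

\begin{proof}
Since $K$ is primitive in $H'$ and misses $r$, its exterior is $M=H[r]$. Each arc of $r\cap S$ has slope $\kappa\neq c$ and has both ends on one side of $c$. It therefore crosses $c$ at least twice, and contains a returning arc of winding number $k$. By Lemma~\ref{lem:return}, $r$ does not lie in a cyclic free factor of $\pi_1(H)$, so it meets every essential disk. Hence $\bdry M$ is incompressible and $K$ bounds no disk.

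The curves $\gamma_1^-$ and $\gamma_2^-$ cobound an annulus in $V$. Join it to the component of $S-\kappa$ that contains $\gamma_1^-$. In type I the result is a once-punctured torus bounded by $\kappa$. In type II it is a pair of pants with oriented boundary $\kappa+2\gamma_2$. Its boundary curves are parallel on $\bdry M$, where $\kappa=-\gamma_2$. Joining two oppositely oriented ones by an annulus in $\bdry M$ gives a genus one Seifert surface.
\end{proof}

\begin{remark}
In type II, the longitudinal surgery on $K$ replaces $H'$ by a handlebody in which $r$ and $\gamma_2$ bound disks. Then $\kappa$, $\gamma_1$ and $c$ bound disks in it as well, so $c$ lies on a non-separating sphere.
\end{remark}

\section{Genus one knots in lens spaces}\label{sec:4}

Given a diagram, let $E=H'[c]$ be the exterior of $C'$. Let $\gamma$ be the slope of the $\gamma_i$ on $\bdry E$, and let $d$ be the slope of a meridian of $V$. These slopes have distance $k$, and the corresponding fillings are $L$ and $Y$. In $H'$ the curve $c$ is homologous to the primitive curve $K$. So $H_1(E)\cong\Z$, by algebraic intersection with $r$. We write $m$ for the order of $L$ and, when $Y$ is a lens space, $p$ for the order of $Y$. If either order is $0$, then the Alexander polynomial $\Delta_E$ equals that of $S^1\times S^2$, which is $1$.

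\begin{lemma}\label{lem:cst}
Suppose $Y$ is a lens space and $k\geq2$. Then either $E$ is a solid torus, or there are integers $n_1,n_2\geq2$ with $\deg\Delta_E=(n_1-1)(n_2-1)$ and $kn_1n_2\leq m+p$.
\end{lemma}

\begin{proof}
If $c$ misses an essential disk of $H'$, then $E$ is a solid torus because $H_1(E)\cong\Z$. Otherwise $E$ is irreducible with incompressible boundary. It has two fillings with cyclic fundamental group at distance at least $2$, so it is Seifert fibered by the Cyclic Surgery Theorem \cite{CGLS}. Having a cyclic filling and $H_1(E)\cong\Z$, it fibers over the disk with two exceptional fibers of coprime orders $n_1,n_2$. Thus $\Delta_E$ is the polynomial of the $(n_1,n_2)$--torus knot, and a regular fiber represents $n_1n_2\in H_1(E)$. Both $\gamma$ and $d$ have distance one from the fiber, so $d\pm\gamma$ is $\pm k$ times the fiber. Hence $kn_1n_2=|p\pm m|$.
\end{proof}

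\begin{lemma}\label{lem:noII}
No lens space contains a meridional knot.
\end{lemma}

\begin{proof}
In type II the curve $\gamma_1$ is homologous to $\pm r$, so $\gamma$ is null homologous in $E$. Thus $L=S^1\times S^2$ and $\Delta_E=1$, and $H_1(Y)$ has order $k$. Suppose $Y$ is a lens space. If $k\geq2$, then $E$ is a solid torus by Lemma~\ref{lem:cst}. If $k=1$, then $Y=S^3$, and $E$ is a solid torus by Gabai's Property R theorem \cite[Corollary 8.3]{Gabai}. In both cases $\gamma$ bounds a disk in $E$. So $K=\gamma_2$ is trivial, contrary to Lemma~\ref{lem:converse}.
\end{proof}

Consider now a diagram of type I. The distance $N$ between $c$ and $\kappa$ is even and positive. Let $R^\pm$ be the component of $S-\kappa$ containing $\gamma_1^\pm$ and $\gamma_2^\pm$. A {\em step} is an essential arc in $R^-$ or $R^+$ with both ends on $\kappa$. We say the diagram is {\em straight} if $r$ meets $\gamma_1$ and $\gamma_2$ equally often.

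\begin{lemma}\label{lem:straight}
Every diagram of type I for a knot in a lens space is straight.
\end{lemma}

\begin{proof}
Genus two splittings of lens spaces are stabilized \cite{Wald,BO}, so some meridian $\delta$ of $H$ is primitive in $H'$.

\begin{claim}
The curve $\delta$ contains a step.
\end{claim}

\begin{proof}
This is clear if $\delta=c$. If $\delta\neq c$ misses $c$, then it is a meridian of $V$. If $\delta$ meets $c$, then it has returning arcs. By Lemma~\ref{lem:return} these have winding number zero and close up to meridians of $V$. A meridian of $V$ crosses both $\gamma_1$ and $\gamma_2$, because $k\neq0$. So in either case $\delta$ contains an arc in $S$ that runs from $\gamma_1$ to $\gamma_2$ and misses $c$. This arc has slope $c$ and crosses $\kappa$ in $N\geq2$ points.
\end{proof}

Suppose $r$ meets $\gamma_1$ more often than $\gamma_2$. Then in each of $R^\pm$ it has loops at $\gamma_1^\pm$ that separate $\kappa$ from $\gamma_2^\pm$. The loop nearest $\kappa$, together with one arc $g^\pm$ of $\gamma_1-r$, forms a curve parallel to $\kappa$. We have $g^+\neq g^-$. Otherwise $r$ would be the union of these two loops, and would cobound a pair of pants with the two sides of $\kappa$, which is impossible for a non-separating curve.

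Since $\kappa$ is a longitude of $H'$ cut along $r$, each $g^\pm$ is a returning arc of winding number one for the meridian $r$ of $H'$. In minimal position with $r$, a step in $R^\pm$ runs parallel to $\gamma_1-g^\pm$, and so contains a copy of $g^\mp$. Thus $\delta$ has a returning arc of winding number one. By Lemma~\ref{lem:return} it is not primitive in $H'$, a contradiction.
\end{proof}

A straight diagram has a flat model. Cut $\Sigma$ along $\kappa$ and collapse the two boundary circles to points $z^-$ and $z^+$, coming from $R^-$ and $R^+$. In the resulting torus $r$ crosses $\gamma_1$ and $\gamma_2$ alternately, $m\geq1$ times each, and all complementary regions are rectangles. So we may identify the torus with $\R^2/\Gamma$, where $\Gamma$ is generated by $(m,0)$ and $(-u,1)$ for some $u$ prime to $m$, in such a way that
\begin{itemize}
\item $r$ lifts to the horizontal lines at heights $\frac12+\Z$,
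\item $\gamma_1$ and $\gamma_2$ lift to the vertical lines over $\frac14+\Z$ and $-\frac14+\Z$, and
\item $z^-=(0,0)$ and $z^+=(h+\frac12,0)$ for an integer $h$.
\end{itemize}
Exchanging $\gamma_1$ and $\gamma_2$ if necessary, we take $0\leq h\leq(m-1)/2$.

The segment from $z^-$ to $z^+$ closes up to a curve $s\subset\Sigma$ that misses $r$ and crosses $\kappa$ once. After twisting along $\kappa$, we may assume $s$ is a meridian of $H'$. One arc of $s\cap S$ meets $\kappa$, and it joins $\gamma_1^-$ to $\gamma_1^+$. Give this arc slope $0$ and give $\kappa$ slope $\infty$, so that $c$ has slope $q/N$ for some $q$. The pair $(Y,K)$ is determined by $m$, $u \bmod m$, $h$, $q/N$ and the slope $d$.

\begin{lemma}\label{lem:twobridge}
The knots of two bridge type are exactly the knots that have a straight diagram with $h=0$. Such a knot lies in a lens space if and only if condition (1) or (2) of Theorem~\ref{thm:main} holds.
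\end{lemma}

\begin{proof}
If $h=0$, then $s$ misses $\gamma_2$ and crosses $\gamma_1$ once. The curve $\bdry N(s\cup\gamma_1)$ lies in $S$, has slope $0$, and bounds a disk in $H'$. This disk splits $H'$ into two solid tori, with $\gamma_1$ a longitude of one and $\gamma_2$ lying on the other. Hence the tangle formed by $C'$ outside $B$ is the rational tangle of slope $0$, with the core $C\subset L$ summed onto one string. So $C'=J(q/N)\,\#\,C$, and $K$ is the curve of slope $\infty$ on the bridge sphere $\bdry B$.

It follows that $Y$ is the union of the exterior of $J(q/N)$ and a manifold $Z$, which consists of the exterior of $C$ and the surgery solid torus joined along an annulus. This annulus winds $m$ times around the first solid torus and $k$ times around the second. Thus $Z$ is Seifert fibered over the disk, with two distinguished fibers of orders $m$ and $k$, and meridians of $J(q/N)$ are fibers. Varying $m$, $u$ and $d$ produces every such $Z$ and every such gluing.

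If $q=\pm1$, the fibration of $Z$ extends over the exterior of the trivial knot with no new exceptional fiber, so $Y$ is a lens space. If $J(q/N)$ is nontrivial and $Y$ is a lens space, then $Z$ is a solid torus, since $Y$ has no incompressible torus. A two bridge knot with a nontrivial lens space surgery is a torus knot \cite{Tak}. The nontrivial lens space surgeries on the $(2,n)$--torus knot are those with slopes $2n+1/j$ \cite{Moser}.
\end{proof}

\section{Bounding the exceptions}\label{sec:5}

It remains to consider straight diagrams with $h\geq1$, for which $m\geq3$. We compute $\Delta_E$ and compare it with the form that two lens space fillings force it to have. Let $v$ be the inverse of $u$ modulo $m$, write $\langle n\rangle$ for the residue of $n$ in $\{0,\dots,m-1\}$, and put
\[ f(t)=\sum_{j=1}^{h}\left(t^{\langle jv\rangle}-t^{\langle -jv\rangle}\right). \]
Since $2h<m$, the $2h$ exponents are distinct and lie strictly between $0$ and $m$.

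\begin{lemma}\label{lem:alex}
For a straight diagram there are positive integers $b_0,\dots,b_{\ell-1}$ with sum $N$ such that, up to a unit,
\[ \Delta_E(t)=A(t^m)+\sum_{i=0}^{\ell-1}(-1)^ib_i\,t^{im}f(t). \]
Here $A$ has its exponents in $\{0,\dots,\ell\}$, and is the Alexander polynomial of $J(q/N)$ up to a unit.
\end{lemma}

\begin{proof}
We have $\pi_1(E)=\langle x,y\mid c\rangle$, with $x$ and $y$ dual to $r$ and $s$. As $y$ is conjugate to $\kappa^{\pm1}$, abelianization sends $x$ to $t$ and $y$ to $1$. So $\Delta_E$ is the abelianized Fox derivative of $c$ with respect to $y$. This is the signed count of the points of $c\cap s$, each weighted by $t$ raised to its height. Height is measured along $c$ by intersections with $r$.

The curve $c$ consists of $N$ steps in $R^-$ alternating with $N$ steps in $R^+$, joined across an annular neighborhood of $\kappa$ that misses $r$. In the flat model each step is a vertical segment of length $m$, from $z^-$ to itself or from $z^+$ to itself. So, normalizing heights, we may assume that $c$ crosses $\kappa$ at multiples of $m$, and that each step traverses a {\em block} $[im,(i+1)m]$. The blocks traversed are consecutive. We number them $0,\dots,\ell-1$.

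Block $i$ is traversed the same number $b_i\geq1$ of times in each direction. Steps in $R^-$ begin at multiples of $m$ of one parity, and steps in $R^+$ at those of the other. So over a given block the steps in $R^-$ all go one way and those in $R^+$ go the other, and the two ways are exchanged in the next block. In particular $\sum b_i=N$.

The point $(0,n)$ is equivalent to $(nu,0)$. For $0<n<m$ it lies on $s$ exactly when $n=\langle jv\rangle$ with $1\leq j\leq h$. Likewise $(h+\frac12,n)$ lies on $s$ exactly when $n=\langle -jv\rangle$ with $1\leq j\leq h$. Up to an overall sign, the steps over block $i$ therefore contribute $(-1)^ib_it^{im}f(t)$.

The remaining points of $c\cap s$ lie in the annulus around $\kappa$, on the arc of slope $0$. They contribute $A(t^m)$, where $A$ depends only on $q/N$. To identify $A$, take $m=1$ and $h=0$, so that $E$ is the exterior of $J(q/N)$.
\end{proof}

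Lens spaces of positive order are L-spaces. We use the following case of \cite[Propositions 1.3 and 1.4, Theorem 1.6]{RR}.

\begin{prop}\label{prop:RR}
Let $E$ be a compact orientable $3$--manifold with torus boundary and $H_1(E)\cong\Z$. Suppose two different slopes $\gamma$ and $d$ give L-spaces, with first homology of orders $m$ and $p$. Normalize so that $\Delta_E(1)=1$, and expand $\Delta_E(t)/(1-t)=\sum g(n)t^n$ in increasing powers of $t$. Then $g$ takes only the values $0$ and $1$, and $g(n)=1$ implies $g(n+m+jp)=1$ for all $j\geq1$.
\end{prop}

The last statement is obtained as follows. By \cite{RR}, the L-space slopes form an interval that avoids the homological longitude. No class in $H_1(\bdry E)$ whose slope is interior to this interval maps to a positive difference $n'-n$ with $g(n)=1$ and $g(n')=0$. Orient $\gamma$ and $d$ so that they map to $m$ and $p$. Then the slope of $\gamma+jd$ is interior to the interval.

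\begin{lemma}\label{lem:bound}
If a straight diagram with $h\geq1$ gives a knot in a lens space of order $p$, then $p\geq2$, $kmN\leq6p$ and $|q|\leq N+1$.
\end{lemma}

\begin{proof}
No cancellation occurs between $A(t^m)$ and the other terms in Lemma~\ref{lem:alex}. So $\Delta_E\neq1$, and hence $p\geq1$. By Proposition~\ref{prop:RR}, the coefficients $g(n)-g(n-1)$ of $\Delta_E$ lie in $\{0,\pm1\}$. Thus every $b_i$ is $1$ and $\ell=N$. Moreover $A$ has at most $N+1$ terms, each with coefficient $\pm1$, so $|q|=|A(-1)|\leq N+1$.

On each interval $[im,(i+1)m)$ with $0\leq i<N$, the function $g$ is nonconstant. Its jumps there are the negatives of its jumps on the neighboring such intervals. As $g$ takes only the values $0$ and $1$, this forces
\begin{equation}\label{eqn:flip}
g(n+m)=1-g(n)\qquad\text{for } 0\leq n<(N-1)m.
\end{equation}
Let $G=\{n\in[0,(N-1)m): g(n)=1\}$.

\begin{claim}\label{claim:distinct}
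The elements of $G$ are distinct modulo $p$.
\end{claim}

\begin{proof}
Suppose $n$ and $n+jp$ lie in $G$, with $j\geq1$. Then $g(n+m+jp)$ equals $1$ by Proposition~\ref{prop:RR} and $0$ by Equation~(\ref{eqn:flip}).
\end{proof}

{\bf Case A: $k\geq2$.} Lemma~\ref{lem:alex} gives $\deg\Delta_E>(N-1)m$, so Lemma~\ref{lem:cst} gives $k(N-1)m<m+p$. Hence $m<p$, and $kmN\leq2k(N-1)m<4p$.

{\bf Case B: $k=1$ and $N\geq4$.} By Equation~(\ref{eqn:flip}), $G$ has more than $(N-2)m/2$ elements. Claim~\ref{claim:distinct} gives $(N-2)m<2p$, so $mN<4p$.

{\bf Case C: $k=1$ and $N=2$.} We must show $m\leq3p$, and so may assume $m>2p$. A meridian of $V$ misses $c$, so it has algebraic intersection zero with $\kappa$ and defines an element of $\Gamma$. Its algebraic intersections with $\gamma_1$ and $r$ show that this element is $(\pm1,\pm p)$. Hence $up\equiv\pm1$, that is, $v\equiv\pm p$ modulo $m$.

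If $h\geq2$, then $g$ has jumps of the same sign at $p$ and $2p$. So $G$ contains both $p$ and $2p$, or both $p-1$ and $2p-1$, contrary to Claim~\ref{claim:distinct}. Thus $h=1$, and $G$ is either $[p,m-p)$ or its complement in $[0,m)$. The complement has $2p$ elements, which is too many. Therefore $m-2p\leq p$.

Finally suppose $p=1$. Then $kmN\leq6$ forces $m=3$ and $k=1$. So $E$ is the exterior of a knot in $S^3$ whose $\pm3$--surgery is a lens space. The two oriented lens spaces of order $3$ have different linking forms, so this surgery agrees, with orientation, with the same surgery on the unknot. By \cite[Theorem 1.1]{KMOS} the knot is the unknot, contradicting $\Delta_E\neq1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:6}

We can now assemble the classification in lens spaces.

\begin{thmmain}
With finitely many exceptions in each lens space, the tunnel number one, genus one knots in lens spaces are exactly the knots of two bridge type for which either
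\begin{enumerate}
\item $q=\pm1$ and $Z$ is arbitrary, or
\item $J(q/N)$ is a nontrivial $(2,n)$--torus knot and $Z$ is a solid torus attached with slope $2n+1/j$, for an integer $j\neq0$.
\end{enumerate}
No exception is fibered, and none lies in $S^3$ or $S^1\times S^2$.
\end{thmmain}

\begin{proof}
By Lemmas~\ref{lem:twobridge} and \ref{lem:converse}, the knots in (1) and (2) lie in lens spaces and have genus one and tunnel number one.

Conversely, let $K$ be a tunnel number one, genus one knot in a lens space of order $p$. By Lemma~\ref{lem:diagram} it has a diagram. The diagram is of type I by Lemma~\ref{lem:noII} and straight by Lemma~\ref{lem:straight}. If $h=0$, then Lemma~\ref{lem:twobridge} places $K$ in (1) or (2).

Otherwise Lemma~\ref{lem:bound} shows that $p\geq2$, and leaves finitely many values of $m$, $u\bmod m$, $h$, $q/N$ and $k$. For each of these, at most two slopes $d$ have distance $k$ from $\gamma$ and represent $\pm p$ in $H_1(E)$. So there are finitely many exceptions of order $p$.

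In a straight diagram, $r$ has $m$ arcs in each of $R^\pm$, and each arc crosses $c$ in $N$ points. A lift of $r$ to the infinite cyclic cover thus has $mN/2$ returning arcs at its greatest height, each reading $b^{\pm k}$. By Proposition~\ref{prop:FST}, $K$ can be fibered only if $kmN=2$. An exception has $m\geq3$, so it is not fibered.
\end{proof}

\begin{remark}
If $K$ is fibered, the proof gives $N=2$ and $k=m=1$. So $K$ comes from an integral surgery on a component of the Whitehead link or, up to mirroring, from the $5$-- or $7$--surgery on the trefoil $J(\pm3/2)$. These are the knots of \cite{BJK}, where the knot in $L(5,1)$ is shown to belong to the first family as well. In $S^3$ only (1) occurs. It gives the genus one two bridge knots when $Z$ is a solid torus, and the satellites of \cite{GT} when $Z$ is a torus knot exterior.
\end{remark}

\section{Other manifolds, and the existence of exceptions}\label{sec:7}

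\begin{thmall}
A nontrivial knot in a closed orientable $3$--manifold has genus one and tunnel number one if and only if it is a replacement knot or a meridional knot.
\end{thmall}

\begin{proof}
By Lemmas~\ref{lem:diagram} and \ref{lem:converse}, a knot has genus one and tunnel number one exactly when it has a diagram of type I or II. The knots of type II are the meridional knots. By Lemma~\ref{lem:corresp}, those of type I are the nontrivial replacement knots.
\end{proof}

We recognize exceptions by their longitudinal surgeries. These take the form predicted by Kobayashi \cite{Kob,Kob2}.

\begin{lemma}\label{lem:zero}
Suppose $K$ has a diagram of type I with $m\geq1$. Let $\Lambda$ be the two bridge link formed by the tangles of slopes $c$ and $\kappa$. Then the longitudinal surgery on $K$ is the union of the exterior of $\Lambda$ and a Seifert fibered space $X$ over the annulus, with two distinguished fibers of orders $k$ and $m$ and no other exceptional fibers. The meridians of $\Lambda$ are fibers of $X$.
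\end{lemma}

\begin{proof}
The surgered manifold is $H[\kappa]\cup H'[\kappa]$. The handlebody $H$ is the union of the surgery solid torus and the exterior $U$ of the tangle $C'\cap B$ in $B$. Adding the $2$--handle along $\kappa$ to $U$ gives the exterior of $\Lambda$. What remains is the union of the surgery solid torus and the solid torus $H'[\kappa]$ along annular neighborhoods of $\gamma_1$ and $\gamma_2$. These annuli wind $k$ times around the first and $m$ times around the second.
\end{proof}

\begin{thmex}
Let $m\geq3$ be odd, $N\geq4$ even, and $k\geq2$. Some lens space of order $m+2k(mN+1)$ contains a tunnel number one, genus one knot that is not of two bridge type.
\end{thmex}

\begin{proof}
Let $V_1$ be a solid torus with meridian $\mu$ and longitude $\lambda$. Form $L=V_1\cup V_2$ by attaching a solid torus with meridian $m\lambda+\frac{m-1}{2}\mu$. The curve $C=2\lambda+\mu$ is a longitude of $V_2$, so it is isotopic to the core of $V_2$. Let $e$ be an arc of $\mu$ joining the two points of $C\cap\mu$. The annulus $\bdry V_1-C$ is boundary parallel in the exterior of $C$, and hence so is $e$.

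Add $N$ half twists to the two strands of $C$ near $e$, to obtain the torus knot $C'=2\lambda+(N+1)\mu$. Its exterior $E$ is Seifert fibered over the disk, with exceptional fibers of orders $2$ and $mN+1$. Fill $E$ along the meridian plus $k$ times the regular fiber, both oriented to be positive in $H_1(E)$. The result is a lens space $Y$ of order $p=m+2k(mN+1)$. By Lemmas~\ref{lem:corresp} and \ref{lem:converse}, the replacement knot $K\subset Y$ has genus one and tunnel number one.

Let $Y_0$ be the longitudinal surgery on $K$. In Lemma~\ref{lem:zero}, $\Lambda$ is a $(2,\pm N)$--torus link. Its exterior is Seifert fibered over the annulus with one exceptional fiber $P$, of order $N/2$, and its meridians are not fibers. So this exterior and $X$ are the two JSJ pieces of $Y_0$. The fiber $P$ is the circle around the two twisted strands. These strands are oriented alike, so $P$ represents $\pm2m$ in $H_1(E)$, and is nonzero in $H_1(Y)\cong\Z/p$. As $H_1(Y_0)$ is the homology of the exterior of $K$, it follows that $P$ is nonzero in $H_1(Y_0)$.

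Suppose $K$ is of two bridge type, with data $q'/N'$ and $Z'$. By Lemmas~\ref{lem:twobridge} and \ref{lem:zero}, $Y_0$ is also the union of the exterior of a two bridge link $\Lambda'$ and a Seifert fibered space $X'$ with the exceptional fibers of $Z'$. The exterior of $\Lambda'$ is hyperbolic, or is Seifert fibered over the annulus with at most one exceptional fiber \cite{Men}. So this second decomposition is also the JSJ decomposition, and $X'=X$. Then $Z'$ has two exceptional fibers, and $q'=\pm1$ by Lemma~\ref{lem:twobridge}. Now $\Lambda'$ is a torus link whose exceptional fiber is the curve of slope $0$. That curve separates the Heegaard surface, so it is null homologous in $Y_0$. But it is isotopic to $P$, a contradiction.
\end{proof}

\end{document}
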